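\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rdd}{\R^{d\times d}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\loc}{\mathrm{loc}}
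\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\dist}{dist}

\title[Lower semicontinuity in BD for integrands of the full gradient]{Lower semicontinuity in the space of functions of bounded deformation for quasiconvex integrands with linear growth in the full gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weak* lower semicontinuity in $\BD(\Omega)$ for
\[
 \int_\Omega f(x,\nabla u)\dd x+\int_\Omega f^\infty(x,N_u)\dd|E^su|
 +\int_{\partial\Omega}f^\infty(x,u\otimes n_\Omega)\dd\Hcal^{d-1},
\]
where $f$ is quasiconvex and $-M(1+|A^\sym|)\le f(x,A)\le M(1+|A|)$. The functional need not be controlled by $|Eu|$, and it need not control $|Du|$. Its singular term depends on a choice $N_u\in\{a\otimes b,b\otimes a\}$ of a rank-one matrix above the polar $a\odot b$ of $E^su$. We show that one choice serves all integrands. It comes from an Alberti-type theorem for blow-ups of BD-functions in which the rotations are retained. As a consequence, a single relaxation formula covers all integrands between $|A^\sym|$ and $|A|$, with the known formulas in BD and BV as its two extreme cases. The growth exponent $1$ is optimal.
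\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with inner unit normal $n_\Omega$. The space $\BD(\Omega)$, which originates in the theory of plasticity, consists of the maps $u\in\Lrm^1(\Omega;\R^d)$ for which $Eu=(Du+Du^T)/2$ is a finite measure \cite{Tem,ACD}. Such a map has an approximate gradient $\nabla u$ almost everywhere, but only the symmetric part $(\nabla u)^\sym$ is integrable in general.

Rindler \cite[Theorem~1.1]{Rin} proved weak* lower semicontinuity on all of $\BD(\Omega)$, Cantor parts included, for symmetric-quasiconvex integrands $f(x,A^\sym)$ with linear growth and a continuous strong recession function. De Philippis and Rindler \cite{DR16} then showed that the polar of the singular part $E^su$ has the form $a\odot b$. Relaxation theorems followed in \cite{ADR} and, for autonomous coercive integrands without a strong recession function, in \cite{KR}. Caroccia, Focardi and Van Goethem \cite{CFV} obtained an integral representation for functionals comparable with $|Eu|$, under a hypothesis that again forces the integrand to depend on $A^\sym$ only. Integrands of the full gradient are classically treated in $\BV$ \cite{AD,FM,FL}, with the help of Alberti's Rank-One Theorem \cite{Alb}.

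Many integrands belong to neither theory. Already for $f(A)=|A^\sym|+|A_{12}|$ in three dimensions, the energy is infinite on some BD-functions and finite on some functions outside $\BV$. It also assigns different costs to $\mathrm e_1\otimes\mathrm e_2$ and $\mathrm e_2\otimes\mathrm e_1$, so that its singular part cannot be computed from the polar of $E^su$.

To deal with all these integrands, we associate with each $u\in\BD(\Omega)$ a Borel field $N_u$ of rank-one matrices such that
\[
 N_u^\sym=\frac{\mathrm dE^su}{\mathrm d|E^su|}\qquad|E^su|\text{-a.e.},
\]
see Definition~\ref{def:N}. The field does not depend on the integrand, and $N_u|E^su|=D^su$ if $u\in\BV(\Omega;\R^d)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f\colon\overline\Omega\times\Rdd\to\R$ be a Borel function such that:
\begin{itemize}
\item[(i)] $-M(1+|A^\sym|)\le f(x,A)\le M(1+|A|)$ for some $M>0$ and all $x,A$;
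\item[(ii)] $f(x,\cdot)$ is quasiconvex for every $x\in\overline\Omega$;
\item[(iii)] for every $x\in\overline\Omega$ and $\eps>0$ there are $\delta,C>0$ with
\[
 f(x,A)\le f(y,A)+\eps\bigl(|f(y,A)|+|A^\sym|\bigr)+C
\]
for all $y\in\overline\Omega\cap B(x,\delta)$ and $A\in\Rdd$.
\end{itemize}
For $N$ of rank at most one put $f^\infty(x,N):=\lim_{t\to\infty}f(x,tN)/t$. Then
\[
 \Fcal(u):=\int_\Omega f(x,\nabla u)\dd x+\int_\Omega f^\infty(x,N_u)\dd|E^su|
 +\int_{\partial\Omega}f^\infty(x,u\otimes n_\Omega)\dd\Hcal^{d-1}
\]
is sequentially weakly* lower semicontinuous from $\BD(\Omega)$ to $(-\infty,\infty]$.
\end{theorem}

The limit defining $f^\infty$ always exists, by rank-one convexity. Hypothesis (iii) is void for autonomous integrands. It holds for $f(x,A)=f_0(x,A^\sym)$ with $f_0$ as in \cite{Rin}, since there $(f_0(x,tA)-f_0(y,tA))/t\to0$ as $y\to x$ and $t\to\infty$, uniformly for $|A|=1$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Rin}. The upper bound in (i) cannot be weakened to $M(1+|A|^q)$ for any $q>1$, see Example~\ref{ex:sharp}.

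The singular term is the one selected by relaxation. Corollary~\ref{cor:relax} identifies the $\Lrm^1$-lower semicontinuous envelope of $\int f(\nabla u)\dd x$ for every continuous $f$ with
\[
 M^{-1}|A^\sym|-M\le f(A)\le M(1+|A|).
\]
If $f$ depends on $A^\sym$ only, this is \cite[Theorem~1.3]{KR}, and if $f$ is coercive in $A$, it is the formula of \cite{AD} for maps into $\R^d$. For $f(A)=|A|$ it recovers Caroccia's recent result \cite{Car} that a BD-function with integrable approximate gradient lies in $\BV$.

As in \cite{Rin}, the proof rests on finding good blow-ups. Here, however, we may not subtract infinitesimal rotations from them. There is also no evident reduction to Alberti's theorem, since $\BV$ is not norm dense in $\BD$ \cite{LN}. By rigidity, a blow-up has gradient $\alpha_1\,a\otimes b+\alpha_2\,b\otimes a+W$ with a constant skew-symmetric $W$. Theorem~\ref{thm:blowups} says, roughly, that either such gradients come arbitrarily close to a rank-one direction, or each of $\alpha_1,\alpha_2$ changes sign in some blow-up with negligible $W$. In the first case this direction is $N_u$. In the second case, every integrand for which $u$ has finite energy turns out to satisfy $f^\infty(a\otimes b)=f^\infty(b\otimes a)$ at almost all such points, and the choice does not matter.

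We prove the dichotomy by a stopping-time argument for the dyadic averages of $Du$. If both alternatives fail, these averages stay in a pointed cone over arbitrarily many orders of magnitude, which bounds them in $\Lrm^1$. On the other hand, concentrating in a direction of rank at least two raises the $\Lrm^1$-norm by a definite amount for each order of magnitude. The use of weak-type estimates for this last point is inspired by \cite{DR16}.

Section~\ref{sec:setup} collects notation and tools, and Section~\ref{sec:blowups} contains the dichotomy. Section~\ref{sec:jensen} derives Jensen-type inequalities from it, which are applied to lower semicontinuity and relaxation in Section~\ref{sec:lsc}. Section~\ref{sec:remarks} discusses the hypotheses.

\section{Setup and auxiliary results}\label{sec:setup}

\subsection{Notation}
Matrices carry the Frobenius norm and the scalar product $A:B$. We write $a\odot b=(a\otimes b)^\sym$ and denote by $\Rcal$ the cone of matrices of rank at most one. The family $(\rho_r)$ consists of standard mollifiers. Boundary integrals are taken with respect to $\Hcal^{d-1}$.

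A signed Radon measure $\gamma$ has \emph{density $\kappa\in\R$ at $x$} with respect to a positive Radon measure $\sigma$ if $x\in\operatorname{supp}\sigma$ and $|\gamma-\kappa\sigma|(B(x,r))=o(\sigma(B(x,r)))$ as $r\to0$. By Besicovitch's theorem this holds at $\sigma$-a.e.\ $x$, with $\kappa=\frac{\mathrm d\gamma}{\mathrm d\sigma}(x)$.

\subsection{Functions of bounded deformation}
From \cite{Tem} we use the compact embedding into $\Lrm^1$, the Poincar\'e inequalities (modulo rigid deformations, and for compact support), and the trace theorem. The trace is continuous under strict convergence. Extending $u\in\BD(\Omega)$ by zero adds the measure $u\odot n_\Omega\,\Hcal^{d-1}$ on $\partial\Omega$ to $Eu$. We need three further results.
\begin{itemize}
\item[(B1)] At $\Lcal^d$-a.e.\ $x$ we have $\int_{B(x,r)}|u(y)-u(x)-\nabla u(x)(y-x)|\dd y=o(r^{d+1})$, and $(\nabla u)^\sym$ is the density of $Eu$ \cite[Theorem~7.4]{ACD}.
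\item[(B2)] At $|E^su|$-a.e.\ point the polar of $Eu$ equals $a\odot b$ for some $a,b\in\R^d$ \cite{DR16}.
\item[(B3)] If $v\in\BD_\loc(\R^d)$ and $Ev=(a\odot b)\tau$ with $a,b\ne0$ and a measure $\tau\ge0$, then
\begin{equation}\label{eq:layered}
 v(y)=\varphi_1(y\cdot b)a+\varphi_2(y\cdot a)b+Wy+v_0,\qquad\varphi_1,\varphi_2\in\BV_\loc(\R),
\end{equation}
with $W$ skew-symmetric, and with $\varphi_2=0$ if $a\parallel b$. See \cite[Theorem~2.10]{DR20} and \cite[Section~3.3]{CFV}; the argument goes back to \cite{Rin}.
\end{itemize}
Until the end of Section~\ref{sec:jensen}, $u\in\BD(\R^d)$ has compact support, and
\[
 \mu:=|Eu|,\qquad\mu^s:=|E^su|,\qquad P:=\mathrm dEu/\mathrm d\mu .
\]

\subsection{Integrands}
Let $\Qbf$ be the class of quasiconvex $f\colon\Rdd\to\R$ satisfying (i) for some $M$. Such an $f$ is rank-one convex and globally Lipschitz, say with constant $L$. Consequently,
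\begin{equation}\label{eq:slope}
 f(A+N)\le f(A)+f^\infty(N)\qquad\text{for }A\in\Rdd,\ N\in\Rcal .
\end{equation}
If $U$ is a bounded Lipschitz domain and $w\in\BV(U;\R^d)$, then extension and mollification give smooth $w_k\to w$ in $\Lrm^1(U)$ with
\begin{equation}\label{eq:smooth}
 \limsup_{k\to\infty}\int_Uf(\nabla w_k)\dd x\le\int_Uf(\nabla w)\dd x+L|D^sw|(U).
\end{equation}

\subsection{A maximal function}
With $(u)_{x,r}$ the mean of $u$ over $B(x,r)$, set
\[
 u^\sharp(x):=\sup_{r>0}\Bigl(r^{-d}\mu(B(x,r))+r^{-d-1}\int_{B(x,r)}|u-(u)_{x,r}|\dd y\Bigr).
\]
Clearly $|\nabla(\rho_r*u)|\le Cu^\sharp$ for all $r$, and hence $|\nabla u|\le Cu^\sharp$ a.e. The next lemma is a version of the weak-type Korn inequality and the associated Lipschitz truncation, cf.\ \cite{ACD,Ebo}.

\begin{lemma}\label{lem:max}
There is $C=C(d)$ with $|\{u^\sharp>\lambda\}|\le C\mu(\R^d)/\lambda$ for all $\lambda>0$, and
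\begin{equation}\label{eq:weak}
 \limsup_{\lambda\to\infty}\lambda\,|K\cap\{u^\sharp>\lambda\}|\le C\mu^s(K)\qquad\text{for compact }K .
\end{equation}
Moreover, there are $C\lambda$-Lipschitz maps $u_\lambda$ with $u_\lambda=u$ a.e.\ on $\{u^\sharp\le\lambda\}$ and $u_\lambda\to u$ in $\Lrm^1$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Since $|p\odot\xi|\ge|p||\xi|/\sqrt2$, we have $\nabla(\rho_r*u)=T(\rho_r*Eu)$ for a smooth $0$-homogeneous Fourier multiplier $T$. The rigid deformation in the Poincar\'e inequality on $B(x,r)$ has gradient within $Cr^{-d}\mu(B(x,r))$ of $\nabla(\rho_r*u)(x)$. Hence $u^\sharp\le C\mathcal M(Eu)$, where
\[
 \mathcal M\nu(x):=\sup_{r>0}\bigl(r^{-d}|\nu|(B(x,r))+|T(\rho_r*\nu)(x)|\bigr).
\]
This sublinear operator is dominated by the Hardy--Littlewood maximal function and the maximal truncated singular integral. It therefore maps finite measures to weak $\Lrm^1$ \cite[Chapters~I,~II]{Ste}, which gives the first estimate. For \eqref{eq:weak}, write $Eu=\nu_1+\nu_2+\nu_3$, where $|\nu_1|(\R^d)\le\mu^s(K)+\eps$, $\nu_2\in\mathrm C_c^\infty$, and $\nu_3$ vanishes near $K$. Both $\mathcal M\nu_2$ and $\mathcal M\nu_3$ are bounded on $K$, so \eqref{eq:weak} follows.

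Telescoping the means gives $|u(x)-u(y)|\le C|x-y|(u^\sharp(x)+u^\sharp(y))$ at Lebesgue points, and we let $u_\lambda$ be a Lipschitz extension. The set $\{u^\sharp>\lambda\}\cup\{|u|>\sqrt\lambda\}$ has measure $O(\lambda^{-1/2})$, so $\|u_\lambda\|_\infty\le\sqrt\lambda+O(\lambda^{1-1/(2d)})=o(\lambda)$. As $|\{u_\lambda\ne u\}|=O(1/\lambda)$, we get $u_\lambda\to u$ in $\Lrm^1$.
\end{proof}

\subsection{Blow-ups}\label{ssec:blowups}
Call $x$ a \emph{singular point} if it is a $\mu$-Lebesgue point of $P$, if $P(x)=a\odot b$ for some $a,b$, and if $r^{-d}\mu(B(x,r))\to\infty$. These points form a Lebesgue null set that carries $\mu^s$. At such a point we put
\[
 N_1:=a\otimes b,\qquad N_2:=b\otimes a,
\]
and let $\pi=\pi(x)$ be the orthogonal projection onto $\operatorname{span}\{a,b\}$. By unique factorization of the quadratic form $(a\cdot\xi)(b\cdot\xi)$, the matrices $N_1,N_2$ are the only rank-one matrices with symmetric part $P(x)$. Note that $|N_i|\le\sqrt2$.

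A \emph{blow-up} at $x$ is an $\Lrm^1_\loc(\R^d)$-limit $v$ of maps
\begin{equation}\label{eq:vj}
 v_j(y)=\frac{u(x+r_jy)-c_j}{r_jt_j},\qquad r_j\to0,\quad t_j>0,\quad c_j\in\R^d,
\end{equation}
for which the measures $|Ev_j|$ are locally uniformly bounded. Only constants are subtracted. Necessarily $t_j\to\infty$, and $Ev_j-P(x)|Ev_j|\to0$ locally in mass. Hence $|Ev_j|\wstar|Ev|$ and $Ev=P(x)|Ev|$. Positive multiples of blow-ups are blow-ups. By a diagonal argument, so are $\Lrm^1_\loc$-limits of blow-ups with locally uniformly bounded symmetrized derivatives.

By (B3), each blow-up lies in $\BV_\loc$ and satisfies
\begin{equation}\label{eq:Dv}
 Dv=N_1\alpha_1+N_2\alpha_2+W\Lcal^d,\qquad\alpha_1+\alpha_2=|Ev|,\qquad\pi W\pi=0 .
\end{equation}
Here the signed measures $\alpha_1$ and $\alpha_2$ depend only on $y\cdot b$ and $y\cdot a$, respectively, and $\alpha_2=0$ if $N_1=N_2$. The last condition in \eqref{eq:Dv} is achieved by absorbing $\pi W\pi\in\R(N_1-N_2)$ into $\alpha_1,\alpha_2$. The singular parts $\alpha_1^s,\alpha_2^s$ are mutually singular, and therefore both nonnegative. The essential range of $\nabla v$ is
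\begin{equation}\label{eq:range}
 R(v)=\{s_1N_1+s_2N_2+W:\ s_1\in I_1,\ s_2\in I_2\},
\end{equation}
where $I_i$ is the essential range of $\mathrm d\alpha_i/\mathrm d\Lcal^d$. Always $s_1+s_2\ge0$.

\section{Construction of good singular blow-ups}\label{sec:blowups}

For a singular point $x$, let $Z(x)$ be the smallest closed cone containing $|Dv|$-almost all values of $\mathrm dDv/\mathrm d|Dv|$, for all blow-ups $v$ at $x$. Equivalently, $Z(x)$ is the closure of the union of all $R(v)$ and of those rays $[0,\infty)N_i$ for which some blow-up has $\alpha_i^s\ne0$. For $i=1,2$, let $Y_i(x)$ be the closure of the union of all segments $[A,A']$ such that
\[
 A,A'\in R(v)\text{ for one and the same blow-up }v,\qquad A'-A\in\R N_i\setminus\{0\}.
\]
This set may be empty, and it is invariant under multiplication by positive numbers.

\begin{theorem}[Good singular blow-ups]\label{thm:blowups}
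At $\mu^s$-almost every $x$, one of the following holds:
\begin{itemize}
\item[(I)] $N_1\in Z(x)$ or $N_2\in Z(x)$;
\item[(II)] $N_1\ne N_2$, $N_2\in Y_1(x)$ and $N_1\in Y_2(x)$.
\end{itemize}
\end{theorem}

\begin{definition}\label{def:N}
A matrix $N\in\{N_1,N_2\}$ is \emph{admissible} at $x$ if $N\in Z(x)$ or if (II) holds. We denote by $N_u$ any Borel field that is admissible $\mu^s$-almost everywhere.
\end{definition}

To obtain such a field, choose $a,b$ as Borel functions of $x$, and take $N_1$ where $N_1\in Z(x)$ and $N_2$ elsewhere. This selection is $\mu^s$-measurable. Indeed, $N_1\in Z(x)$ means that for each $k\in\N$ there exist a blow-up $v$ and a ball $B$ with $N_1:Dv(B)>(1-\frac1k)|N_1||Dv|(B)$, and this condition defines an analytic set. The definition is local, so it applies to $u\in\BD(\Omega)$ after extension by zero.

\begin{remark}\label{rem:N}
For that extension, the blow-ups at $\mu^s$-a.e.\ $x\in\partial\Omega$ are, up to constants, nonnegative multiples of $u(x)\mathbf 1_{\{y\cdot n_\Omega(x)>0\}}$, where $u(x)$ is the trace. Thus $N_u=u\otimes n_\Omega/|u\odot n_\Omega|$ on $\partial\Omega$. If $u\in\BV$, then $Z(x)$ and $Y_i(x)$ lie on the ray through $\frac{\mathrm dDu}{\mathrm d\mu}(x)$ for $\mu^s$-a.e.\ $x$. Since $|D^su|\ll\mu^s$ by \cite{Alb}, we get $N_u\mu^s=D^su$.
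\end{remark}

\subsection{Points where both alternatives fail}

\begin{lemma}\label{lem:bad}
Let $x$ be a singular point at which (I) and (II) fail. There are $c\in(0,1)$ and $\ell\in\Rdd$, $|\ell|=1$, such that every blow-up $v$ at $x$ is Lipschitz and has the following properties:
\begin{itemize}
\item[(a)] $\dist(\nabla v,\Rcal)\ge c\|\nabla v\|_\infty$ a.e.;
\item[(b)] if $|W|\le c\|\nabla v\|_\infty$ in \eqref{eq:Dv}, then $\pm\ell:\nabla v\ge c\|\nabla v\|_\infty$ a.e., with a constant sign.
\end{itemize}
\end{lemma}

\begin{proof}
The closed cone $Z(x)$ meets $\Rcal$ only at $0$, so $\dist(A,\Rcal)\ge c_0|A|$ on $Z(x)$ for some $c_0\in(0,1)$. In particular $\alpha_1^s=\alpha_2^s=0$. If $A,A'\in R(v)$ differ by a multiple of $N_i$, then
\[
 c_0|A'|\le\dist(A',\R N_i)=\dist(A,\R N_i)\le|A|.
\]
By \eqref{eq:range}, two such moves connect any two points of $R(v)$. So $v$ is Lipschitz, and we may normalize $\|\nabla v\|_\infty=1$. Then $|A|\ge c_0^2$ and $\dist(A,\Rcal)\ge c_0^3$ on $R(v)$, which proves (a).

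Let $|W|\le c\le c_0^3/2$. This is impossible if $N_1=N_2$, since then $|W|\ge\dist(A,\Rcal)$ on $R(v)$. If $N_1\ne N_2$, we may assume by symmetry that $N_2\notin Y_1(x)$. For $A=s_1N_1+s_2N_2+W\in R(v)$ we have $c_0^3\le\sqrt2|s_1|+|W|$, so $|s_1|\ge c_0^3/3$. Suppose that $I_1$ contains numbers of both signs. Then any $s_2\in I_2$ satisfies $s_2\ge c_0^3/3$, because $s_1+s_2\ge0$. Moreover $s_2N_2+W\in Y_1(x)$, so that $\dist(N_2,Y_1(x))\le3c/c_0^3$. For small $c$ this is false. Hence $s_1$ has a constant sign. As $s_1$ is a linear function of $A$ that does not depend on $v$, (b) follows after decreasing $c$.
\end{proof}

\subsection{Rigidity on dyadic cubes}
Translate the grid of half-open dyadic cubes so that $\mu$ charges none of its hyperplanes. For a cube $Q$ with outer normal $n$ put
\[
 Du(Q):=\int_{\partial Q}u\otimes n,\qquad M_Q:=\frac{Du(Q)}{|Q|},\qquad
 e(Q):=\min_{p\in\R^d}\int_{\partial Q}|u(y)-M_Qy-p| .
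\]
Although $Du$ need not be a measure, $Du(Q)$ is additive over finite dyadic partitions, because the two traces on each face agree. Its symmetric part is $Eu(Q)$. The scaled trace inequality gives $C_1=C_1(d)\ge1$ with
\begin{equation}\label{eq:MQ}
 |M_Q|\le C_1u^\sharp(y)\qquad\text{for all $y$ in the dyadic parent of $Q$.}
\end{equation}
Summing over the $2^{kd}$ descendants $Q'$ of $Q$ in generation $k$, define
\[
 \Gamma_k(Q):=\sum_{Q'}|Du(Q')|-|Du(Q)|\ge0 .
\]
This quantity is nondecreasing in $k$. We write $e(v;Q)$ and $\Gamma_k(v;Q)$ when $u$ is replaced by another map $v$. Given $c,\eta\in(0,1)$, we call $Q$ \emph{flat} if
\[
 \dist(M_Q,\Rcal)\ge\tfrac c2|M_Q|>0\qquad\text{and}\qquad e(Q)\le\eta|Du(Q)| .
\]

\begin{lemma}\label{lem:rigid}
Let $R$ be a flat dyadic cube and $\Pcal$ a finite dyadic partition of $R$ with
\[
 \sum_{Q\in\Pcal}|Du(Q)|\le(1+\eta)|Du(R)|,\qquad\sum_{Q\in\Pcal}e(Q)\le3\eta|Du(R)| .
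\]
Then $\sum_{Q\in\Pcal}|Q||M_Q-M_R|\le C_2\eta^{1/4}|Du(R)|$, where $C_2=C_2(c,d)$.
\end{lemma}

\begin{proof}
Normalize $|R|=|M_R|=1$ and let $G:=\sum_\Pcal M_Q\mathbf 1_Q$. With the optimal vectors $p_Q,p_R$ in the definition of $e$, set $z(y):=(M_Q-M_R)y+p_Q-p_R$ on $Q\in\Pcal$, and $z:=0$ outside $R$. Then $\nabla z=G-M_R$ on $R$ and $|D^sz|(\R^d)\le e(R)+\sum_\Pcal e(Q)\le4\eta$.

Let $\Pi$ be the orthogonal projection onto $M_R^\perp$. We have $|\Pi G|^2\le2|G|(|G|-G:M_R)$ and $\int_RG=M_R$, so the Cauchy--Schwarz inequality gives $\int_R|\Pi G|\le2\sqrt\eta$. Thus $|\Pi Dz|(\R^d)\le6\sqrt\eta$.

Flatness implies $|\Pi(p\otimes\xi)|\ge\frac c2|p||\xi|$ for all $p,\xi$. Hence $\nabla(\rho_r*z)$ is obtained from $\rho_r*\Pi Dz$ by a smooth $0$-homogeneous multiplier, with bounds depending only on $c$ and $d$. Its weak-type estimate gives, as $r\to0$, that $F:=\{y\in R:|G-M_R|>\eta^{1/4}\}$ has measure at most $C\eta^{1/4}$. Finally,
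\[
 \int_F|G|\le1+\eta-(1-|F|)(1-\eta^{1/4})\le C\eta^{1/4},
\]
and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowups}}
Suppose that both alternatives fail on a set $S$ of singular points with outer measure $\mu^*(S)>0$. We shall shrink $S$ several times, always keeping $\mu^*(S)>0$. The pair $(c,\ell)$ in Lemma~\ref{lem:bad} can be taken from a countable set, so we may assume that it is the same for all $x\in S$.

Let $C_0=C_0(d)\ge1$ be the constant in \eqref{eq:Theta} below. Put
\[
 H:=16C_0C_1,\qquad C_3:=2C_0C_1/c,
\]
and fix $\eta\in(0,1)$ with $C_2C_3\eta^{1/4}\le1/32$. The remaining parameters are chosen in the order $k,J,\delta,\lambda$.

\step{Step 1: Choice of $k$.}
For $x\in S$ let $\mathcal V(x)$ be the set of blow-ups $v$ at $x$ with $v(0)=0$, $\|\nabla v\|_\infty\le1$, and $\pm\ell:\nabla v\ge c$ a.e.\ with a constant sign. It is compact under locally uniform convergence. We claim that there is $k\in\N$ with the following property: if $v\in\mathcal V(x)$, if $D\subset[-1,1]^d$ is an axis-parallel cube of side $1$ or $1/2$, and if $\Gamma_k(v;D)\le\frac2k|Dv(D)|$, then
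\begin{equation}\label{eq:k}
 \dist(Dv(D),\Rcal)>\tfrac c2|Dv(D)|\qquad\text{and}\qquad e(v;D)<\eta|Dv(D)| .
\end{equation}
Otherwise compactness and the monotonicity of $\Gamma_k$ produce $v$ and $D$ that violate \eqref{eq:k} and satisfy $\Gamma_i(v;D)=0$ for all $i$. Then $\int_D|\nabla v|=|Dv(D)|>0$, so $\nabla v=\theta\,Dv(D)$ on $D$ for a scalar function $\theta>0$. Lemma~\ref{lem:bad}(a) gives $\dist(Dv(D),\Rcal)\ge c|Dv(D)|$. Taking the curl shows that $D\theta$ is parallel to every row of $Dv(D)$, so $\theta$ is constant and $e(v;D)=0$. This is a contradiction. We shrink $S$ so that $k$ does not depend on $x$.

\step{Step 2: A stretched maximal function.}
Let $J\in\N$ be large, depending only on $c,d,k$ as specified in Step~6. Put $\Lambda:=4C_0H^J$, and let $\delta\in(0,1)$ be small, as specified in Step~3. After shrinking $S$, there is $x_0\in S$ such that $P_0:=P(x_0)$ and $\pi_0:=\pi(x_0)$ satisfy $|P-P_0|\le\delta^2/2$ and $|\pi-\pi_0|\le\delta$ on $S$. Dyadic differentiation, applied to $P$ and to a Borel hull of $S$, yields a dyadic cube $K$ with
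\[
 m:=\mu(K),\qquad\mu^*(S\cap K)>\frac m2,\qquad\int_K|P-P_0|\dd\mu\le\delta^2m .
\]
Replace $S$ by $S\cap K$, and define
\begin{gather*}
 X:=\delta\pi_0+(\mathrm{Id}-\pi_0),\qquad\tilde u(z):=\delta^{-2}Xu(Xz),\\
 \Theta(y):=u^\sharp(y)+\tilde u^\sharp(X^{-1}y).
\end{gather*}
The change from $u$ to $\tilde u$ acts on gradients by $A\mapsto\tilde A:=\delta^{-2}XAX$. This map fixes $P_0$, has norm at most $\delta^{-2}$, and satisfies
\begin{equation}\label{eq:stretch}
 |A-\pi_0A\pi_0|\le\delta|\tilde A| .
\end{equation}
In particular $\det X\cdot|E\tilde u|(X^{-1}\overline K)\le2m$. Applying \eqref{eq:weak} to $u$ and to $\tilde u$, we obtain a constant $C_0$, depending only on $d$, such that
\begin{equation}\label{eq:Theta}
 |K\cap\{\Theta>\lambda\}|\le C_0m/\lambda\qquad\text{for all large }\lambda .
\end{equation}

\step{Step 3: Regular cubes.}
Call a dyadic cube $Q$ \emph{regular} if $\Theta(y)\le\Lambda\mu(Q)/|Q|$ for some $y\in Q$. We claim that, for each $x\in S$, all sufficiently small regular cubes $Q\ni x$ have the following properties, with $C_4=C_4(c,d)\ge1$.
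\begin{itemize}
\item[(A)] $\pm\ell:Du(Q')\ge\frac c2|Du(Q')|>0$, with the same sign, for $Q'=Q$ and for all descendants $Q'$ of $Q$ up to generation $k+1$.
\item[(B)] If $Q'$ is $Q$ or a child of $Q$, then $e(Q')\le C_4|Du(Q')|$.
\item[(C)] If $Q'$ is $Q$ or a child of $Q$ and is not flat, then $|Du(Q')|\le k\Gamma_k(Q')$.
\end{itemize}
It suffices to verify these along a subsequence of any sequence of regular cubes $Q_j\ni x$ with sides $r_j\to0$. Let $t_j:=\mu(Q_j)/|Q_j|$ and pick $y_j\in Q_j$ with $\Theta(y_j)\le\Lambda t_j$. The bound on $u^\sharp(y_j)$ shows that the maps \eqref{eq:vj}, with $c_j=(u)_{y_j,r_j}$, are bounded in $\BD_\loc(\R^d)$. Along a subsequence they converge to a blow-up $v$, the points $(y_j-x)/r_j$ converge to some $\bar y$, and the cubes $(Q_j-x)/r_j$ converge to a unit cube $D\subset[-1,1]^d$. By Lemma~\ref{lem:bad}, $v$ is Lipschitz. Since $|Ev|(\overline D)\ge1$, we have $\|\nabla v\|_\infty\ge1$.

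Let $A:=\int\rho_1(z)\nabla v(\bar y-Xz)\dd z$. Then $\tilde A=\lim_jt_j^{-1}\nabla(\rho_{r_j}*\tilde u)(X^{-1}y_j)$, so $|\tilde A|\le C(d)\Lambda$. By \eqref{eq:Dv} and \eqref{eq:stretch},
\[
 |W|=|A-\pi(x)A\pi(x)|\le\delta|\tilde A|+2\delta|A|\le c\|\nabla v\|_\infty,
\]
provided that $(C(d)\Lambda+2)\delta\le c$. This is our choice of $\delta$. Lemma~\ref{lem:bad}(b) now shows that $(v-v(0))/\|\nabla v\|_\infty\in\mathcal V(x)$. In particular, for every cube $D'$,
\[
 \pm\ell:Dv(D')\ge c\|\nabla v\|_\infty|D'|\ge c|Dv(D')|,\qquad e(v;D')\le C(d)c^{-1}|Dv(D')| .
\]
As $|Ev_j|\wstar|Ev|\ll\Lcal^d$, the $v_j$ converge strictly on every cube, also after translations tending to zero. So the traces converge, and with them the rescaled quantities $Du(Q')$, $e(Q')$ and $\Gamma_k(Q')$. The last display gives (A) and (B) for large $j$, and Step~1 gives (C).

At $\mu^s$-a.e.\ $x$ we also have $|Eu(Q)|/\mu(Q)\to1$ and $\mu(Q)/|Q|\to\infty$ as the dyadic cube $Q\ni x$ shrinks. By Egorov's theorem and the continuity of $\mu^*$ from below, we can shrink $S$, keeping $\mu^*(S)>m/2$, so that these limits and the smallness required above are uniform on $S$.

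\step{Step 4: Stopping times.}
Let $\lambda$ be large and $\lambda_n:=H^n\lambda$ for $0\le n\le J$. The \emph{roots} are the maximal dyadic subcubes of $K$ that meet $S$ and lie in $\{\Theta>\lambda\}$. Since $\Theta\ge\mu(Q)/(C|Q|)$ on $Q$, all sufficiently small cubes meeting $S$ lie in $\{\Theta>\lambda_J\}$. Hence there are finitely many roots, and they cover $S$. Their total volume is at most $C_0m/\lambda$. For large $\lambda$ they are therefore proper subcubes of $K$, and every cube $Q$ that meets $S$ and lies in a root satisfies $|Eu(Q)|\ge\mu(Q)/2$ and, if regular, (A)--(C).

Starting from the roots, keep subdividing a cube $Q$ as long as
\[
 Q\cap S\ne\emptyset,\qquad\mu(Q)\ge\frac{\lambda|Q|}{4C_0},\qquad Q\not\subset\{\Theta>\lambda_n\}.
\]
This ends with a finite partition $\Pcal_n$ of the union of the roots. The partition $\Pcal_0$ consists of the roots, $\Pcal_{n+1}$ refines $\Pcal_n$, and every subdivided cube is regular. Put $G_n:=\sum_{Q\in\Pcal_n}M_Q\mathbf 1_Q$. The parent of each $Q\in\Pcal_n$ contains a point where $\Theta\le\lambda_n$, so \eqref{eq:MQ} gives $|G_n|\le C_1\lambda_n$.

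The cubes in $\Pcal_{n+1}$ with $\mu(Q)<\lambda|Q|/(4C_0)$ have total $\mu$-measure at most $m/4$. Hence the union $V$ of the cubes in $\Pcal_{n+1}$ that meet $S$ and lie in $\{\Theta>\lambda_{n+1}\}$ satisfies $\mu(V)\ge m/4$ and $|V|\le C_0m/\lambda_{n+1}$. It follows that $\int_V|G_{n+1}|\ge m/8$, whereas $\int_V|G_n|\le C_0C_1m/H=m/16$. Thus
\begin{equation}\label{eq:moves}
 \|G_{n+1}-G_n\|_{\Lrm^1}\ge m/16\qquad\text{for }0\le n<J .
\end{equation}

\step{Step 5: Bounds independent of $J$.}
Let $\Tcal$ consist of the cubes subdivided in the construction of $\Pcal_J$ and of their children. Form $\Pcal^+$ from $\Pcal_J$ by replacing each cube of $\Pcal_J\cap\Tcal$ with its descendants in generation $k$. The sign in (A) passes from a subdivided cube to its subdivided children, so it is constant within each root. By additivity of $\ell:Du(\cdot)$,
\begin{equation}\label{eq:L1}
 \sum_{Q\in\Pcal_n}|Du(Q)|\le\sum_{Q\in\Pcal^+}|Du(Q)|\le\frac2c\sum_{Q\in\Pcal_0}|Du(Q)|\le C_3m .
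\end{equation}
The sum of $\Gamma_1$ over all cubes that are split in passing from $\Pcal_0$ to $\Pcal^+$ telescopes, and so is at most $C_3m$. Now $\Gamma_k(Q)$ is the sum of $\Gamma_1$ over the generations $0,\dots,k-1$ of $Q$. Hence $\sum_{Q\in\Tcal}\Gamma_k(Q)\le kC_3m$, and (C) gives
\begin{equation}\label{eq:packing}
 \sum_{Q\in\Tcal\text{ not flat}}|Du(Q)|\le k^2C_3m .
\end{equation}

\step{Step 6: Conclusion.}
For $R\in\Pcal_n\setminus\Pcal_{n+1}$ let $\Pcal(R):=\{Q\in\Pcal_{n+1}:Q\subset R\}$ and
\[
 \Delta(R):=\Bigl(\sum_{Q\in\Pcal(R)}|Du(Q)|-|Du(R)|\Bigr)+\sum_{\substack{Q\in\Pcal(R)\cup\{R\}\\ \text{not flat}}}|Du(Q)| .
\]
A given cube occurs at most once as $R$ and at most once as a member of some $\Pcal(R)$. By \eqref{eq:L1} and \eqref{eq:packing}, $\sum_n\sum_R\Delta(R)\le(1+2k^2)C_3m$.

If $\Delta(R)\le\eta|Du(R)|/C_4$, then $R$ is flat, and (B) gives
\[
 \sum_{Q\in\Pcal(R)}e(Q)\le\eta(1+\eta)|Du(R)|+C_4\Delta(R)\le3\eta|Du(R)| .
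\]
So Lemma~\ref{lem:rigid} yields $\int_R|G_{n+1}-G_n|\le C_2\eta^{1/4}|Du(R)|$. In the opposite case,
\[
 \int_R|G_{n+1}-G_n|\le2|Du(R)|+\Delta(R)\le3C_4\eta^{-1}\Delta(R).
\]
Summing over $R$ and $n$, and using \eqref{eq:moves}, \eqref{eq:L1} and the choice of $\eta$, we arrive at
\[
 \frac{Jm}{16}\le\frac{Jm}{32}+3C_3C_4\eta^{-1}(1+2k^2)m .
\]
This is false for $J>96\,C_3C_4\eta^{-1}(1+2k^2)$, and the theorem is proved.\qed

\section{Jensen-type inequalities}\label{sec:jensen}

The gradients of a bounded sequence in $\BD$ need not be bounded in $\Lrm^1$, so generalized Young measures are not available. We record the effect of quasiconvexity directly on the energy measures, using periodic extension over parallelotopes as in \cite{Rin}.

Call a map \emph{layered} if it has the form \eqref{eq:layered} for some $a,b\ne0$, where now $W$ may be any matrix. A \emph{cell} for it is a parallelotope $D=\{y:|y\cdot\xi_i|<s,\ i=1,\dots,d\}$, where $s>0$ and the basis $(\xi_i)$ contains $b$ and, unless $a\parallel b$, also $a$. Let $f\in\Qbf$ be $L$-Lipschitz. A signed Radon measure $\gamma$ \emph{dominates} $(f,w)$ in an open set $U$, where $w\in\Lrm^1_\loc(U;\R^d)$, if for every layered $v$ and every cell $D$ for $v$,
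\begin{equation}\label{eq:J}
 \gamma(y+D)\ge|D|\,f\Bigl(\frac{Dv(y+D)}{|D|}\Bigr)-L\int_{y+\partial D}|w-v|
\end{equation}
for a.e.\ $y$ with $y+\overline D\subset U$. Any larger measure then dominates $(f,w)$ as well.

\begin{lemma}\label{lem:dom}
(i) If $w\in\Wrm^{1,1}(U;\R^d)$, then $f(\nabla w)\Lcal^d$ dominates $(f,w)$.

(ii) Let $\gamma_j$ dominate $(f_j,w_j)$, with the same $L$ for all $j$. If $\gamma_j\wstar\gamma$ locally, $f_j\to f$ pointwise and $w_j\to w$ in $\Lrm^1_\loc$, then $\gamma$ dominates $(f,w)$.
\end{lemma}

\begin{proof}
The traces of $v$ on opposite faces of $y+D$ differ by constants. So, with $A:=Dv(y+D)/|D|$, those of $v(z)-Az$ agree. The periodic extension of $w(z)-Az$ from $y+D$ therefore has jumps of mass at most $\int_{y+\partial D}|w-v|$ per period. Mollify it, use it as a periodic test function for quasiconvexity, and argue as for \eqref{eq:smooth}. This proves (i).

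For (ii), fix $v,D$ and pass to a subsequence along which $|\gamma_j|$ converges and the local $\Lrm^1$-norms of $w_j-w$ are summable. By Fubini's theorem, each term in \eqref{eq:J} converges for a.e.\ $y$.
\end{proof}

\subsection{Points outside the singular set}

\begin{lemma}\label{lem:reg}
Let $f\in\Qbf$, let $\gamma$ dominate $(f,u)$ near $x$, and let $\gamma$ have density $\kappa$ at $x$ with respect to $\sigma$.
\begin{itemize}
\item[(i)] If $\sigma=\Lcal^d$ and (B1) holds at $x$, then $\kappa\ge f(\nabla u(x))$.
\item[(ii)] If $(\Lcal^d+\mu)(B(x,r))=o(\sigma(B(x,r)))$, then $\kappa\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $v(z)=Az+p$ and $D=(-r,r)^d$, and average \eqref{eq:J} over $y\in x+D$. This gives
\[
 \int\chi_r\dd\gamma\ge|D|f(A)-\frac{dL}r\int_{x+2D}|u(z)-Az-p|\dd z,
\]
where $2^{-d}\mathbf 1_{x+D}\le\chi_r\le\mathbf 1_{x+2D}$ and $\int\chi_r\dd z=|D|$. The affine map from (B1) yields (i).

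For (ii), take the rigid deformation from the Poincar\'e inequality on $x+2D$. Then $f(A)\ge-M$, so $\kappa\int\chi_r\dd\sigma\ge-o(\sigma(B(x,2\sqrt d\,r)))$. Since $r^{-d}\sigma(B(x,r))\to\infty$, the ratio $\sigma(B(x,2\sqrt d\,r))/\sigma(B(x,r))$ stays bounded along some sequence $r\to0$. Hence $\kappa\ge0$.
\end{proof}

\subsection{Singular points}
For a ball $B$ set
\[
 \mathfrak m_f(B):=\inf\Bigl\{\int_Bf(\nabla w)\dd x+L\int_{\partial B}|w-u|:\ w\in\Wrm^{1,1}(B;\R^d)\Bigr\}.
\]

\begin{lemma}\label{lem:sing}
Let $x$ be a singular point and let $N$ be admissible at $x$. Let $f\in\Qbf$, let $\gamma$ dominate $(f,u)$ near $x$, and let $\gamma$ have density $\kappa$ at $x$ with respect to $\mu$. Then $\kappa\ge f^\infty(N)$. Equality holds if
\begin{equation}\label{eq:min}
 \gamma(B(x,r))\le\mathfrak m_f(B(x,r))+o(\mu(B(x,r)))
\end{equation}
as $r\to0$ outside a null set of radii.
\end{lemma}

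\begin{proof}
\step{Step 1: One blow-up.}
Let $v=\lim v_j$ be a blow-up as in \eqref{eq:vj}. Along a subsequence, $f_j:=f(t_j\,\cdot)/t_j$ converges locally uniformly to an $L$-Lipschitz function $g\in\Qbf$. Put $\psi(A):=\kappa\,P(x):A-g(A)$. This function is $(|\kappa|+L)$-Lipschitz and concave along rank-one lines. For $s\ge0$, using \eqref{eq:slope},
\begin{equation}\label{eq:psi}
 \psi(sN_i)=s\bigl(\kappa-f^\infty(N_i)\bigr),\qquad\psi(A+sN_i)\ge\psi(A)+s\psi(N_i).
\end{equation}
In particular, $\psi(N_i)$ does not depend on the blow-up. We show that the measure
\[
 \nu:=\psi(\nabla v)\Lcal^d+\psi(N_1)\alpha_1^s+\psi(N_2)\alpha_2^s
\]
is nonnegative, and that it vanishes under \eqref{eq:min}.

The measures $\gamma(x+r_j\,\cdot)/(r_j^dt_j)$ dominate $(f_j,v_j)$ on sets exhausting $\R^d$, and they converge to $\kappa|Ev|$. So $\kappa|Ev|$ dominates $(g,v)$. Fix a cell $D$ for $v$ and let $v^\eps(y)$ be the mean of $v$ over $y+\eps D$. This map is locally Lipschitz, with $\nabla v^\eps(y)=Dv(y+\eps D)/|\eps D|$. Using $v$ itself as the layered map in \eqref{eq:J}, we get $\psi(\nabla v^\eps)\ge0$ a.e.

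Next, $|\psi(A+A')-\psi(A)-\psi(A')|\le2(|\kappa|+L)\min\{|A|,|A'|\}$. For two mutually singular positive measures, the minimum of their averages over $y+\eps D$ tends to zero in $\Lrm^1_\loc$, as one sees by exhausting them with disjoint compact sets. Apply this to the three parts of $Dv=\nabla v\,\Lcal^d+N_1\alpha_1^s+N_2\alpha_2^s$. With \eqref{eq:psi} it follows that $\psi(\nabla v^\eps)\Lcal^d\wstar\nu$ as $\eps\to0$. Hence $\nu\ge0$.

If \eqref{eq:min} holds, use the rescalings of $v^\eps$ as competitors for $\mathfrak m_f$ and let $j\to\infty$ along a subsequence. For almost every ball $B$ centred at $0$ this gives
\[
 \kappa|Ev|(B)\le\int_Bg(\nabla v^\eps)\dd y+L\int_{\partial B}|v^\eps-v| .
\]
Along a suitable sequence $\eps\to0$, the right-hand side tends to $\kappa|Ev|(B)-\nu(B)$ for almost every such $B$. Thus $\nu=0$.

\step{Step 2: The case $N\in Z(x)$.}
By Step~1, every blow-up $v$ comes with a function $\psi$ that is nonnegative on $R(v)$, and at $N_i$ if $\alpha_i^s\ne0$. Under \eqref{eq:min} it vanishes at these matrices. Such matrices come arbitrarily close to $N$, and the functions $\psi$ have a common Lipschitz constant. Hence $\kappa-f^\infty(N)\ge0$, with equality under \eqref{eq:min}.

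\step{Step 3: Alternative (II).}
By rank-one concavity, $\psi\ge0$ on each of the segments in the definition of $Y_i(x)$ that belong to $v$. As in Step~2, $N_2\in Y_1(x)$ and $N_1\in Y_2(x)$ give $\kappa\ge f^\infty(N_i)$ for $i=1,2$. Now assume \eqref{eq:min}. Since $Y_i(x)\ne\emptyset$, some blow-up has $A,A+sN_i\in R(v)$ with $s>0$. Its function $\psi$ vanishes at both matrices, so \eqref{eq:psi} gives $\psi(N_i)\le0$. Hence $\kappa=f^\infty(N_1)=f^\infty(N_2)$.
\end{proof}

For $f\in\Qbf$ we write
\[
 f(Du):=f(\nabla u)\Lcal^d+f^\infty(N_u)\,|E^su| .
\]
The negative part of this measure is locally finite.

\begin{corollary}\label{cor:lower}
If $\gamma$ dominates $(f,u)$ in $U$, then $\gamma\ge f(Du)$ in $U$.
\end{corollary}

\begin{proof}
Let $\gamma^*$ be the part of $\gamma$ singular to $\Lcal^d+\mu$. Apply Lemma~\ref{lem:reg}(i) at $\Lcal^d$-a.e.\ point, Lemma~\ref{lem:sing} at $\mu^s$-a.e.\ point, and Lemma~\ref{lem:reg}(ii) with $\sigma=|\gamma^*|$ at $|\gamma^*|$-a.e.\ point.
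\end{proof}

\section{Lower semicontinuity and relaxation}\label{sec:lsc}

To treat arbitrary sequences in $\BD$, we need to know that $f(Du)$ itself dominates $(f,u)$. This follows from the existence of recovery sequences. Step~2 below uses an idea from the global method for relaxation \cite{BFM}.

\begin{proposition}\label{prop:recovery}
Let $f\in\Qbf$, let $u\in\BD(\R^d)$ have compact support, and let $U$ be a bounded Lipschitz domain with $|Eu|(\partial U)=0$ and $f(\nabla u)\in\Lrm^1(U)$. Then there are $w_j\in\Wrm^{1,1}(U;\R^d)$, converging strictly to $u$ in $\BD(U)$, such that $f(\nabla w_j)\Lcal^d\wstar f(Du)$ as measures on $\overline U$. In particular, $f(Du)$ dominates $(f,u)$ in $U$.
\end{proposition}

\begin{proof}
Put $h(A):=f(A)+M+(M+1)|A^\sym|$. Then $h\in\Qbf$ and $h(A)\ge|A^\sym|$. Let $L\ge1$ be a Lipschitz constant for $h$, and set
\[
 I:=\inf\Bigl\{\liminf_{j\to\infty}\int_Uh(\nabla w_j)\dd x:\ w_j\in\Wrm^{1,1}(U;\R^d),\ w_j\to u\text{ in }\Lrm^1(U)\Bigr\}.
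\]
For any ball $B$, the truncations of Lemma~\ref{lem:max} satisfy
\begin{equation}\label{eq:trunc}
 \limsup_{\lambda\to\infty}\int_{B\cap U}h(\nabla u_\lambda)\dd x\le\int_{B\cap U}h(\nabla u)\dd x+C\mu^s(\overline B\cap\overline U).
\end{equation}
So $I<\infty$. By a diagonal argument, there is a sequence with $\sum_j\|w_j-u\|_{\Lrm^1(U)}<\infty$ and $h(\nabla w_j)\Lcal^d\wstar\gamma$ on $\overline U$, where $\gamma(\overline U)=I$. In $U$, the measure $\gamma$ dominates $(h,u)$, and $\gamma\ge\mu$.

Choose $\lambda_j\to\infty$ with $\sum_j\|u_{\lambda_j}-u\|_{\Lrm^1}<\infty$. Call a ball $B$ \emph{good} if $(\gamma+\mu)(\partial B)=0$ and the traces of $w_j$ and $u_{\lambda_j}$ converge to that of $u$ in $\Lrm^1(U\cap\partial B)$. For each centre, almost every radius gives a good ball.

\step{Step 1.}
For a good ball $B$, replace $w_j$ by $u_{\lambda_j}$ in $B\cap U$ and smooth the result using \eqref{eq:smooth}. The jump on $\partial B$ vanishes in the limit. By the definition of $I$, $\gamma(B)$ is then at most the right-hand side of \eqref{eq:trunc}. Differentiation of measures gives
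\begin{equation}\label{eq:rough}
 \gamma\le h(\nabla u)\Lcal^d+C\mu^s\quad\text{on }\overline U,\qquad\text{and so }\gamma(\partial U)=0 .
\end{equation}

\step{Step 2.}
We claim that $\liminf_{r\to0}\mathfrak m_h(B(x,r))/\gamma(B(x,r))\ge1$ along good balls, for $\gamma$-a.e.\ $x\in U$. Otherwise the limit inferior is less than $1-\eps$, for some $\eps>0$, on a set of outer $\gamma$-measure $2\beta>0$. Given $r_0>0$, the Vitali--Besicovitch theorem provides finitely many good balls $B_i\Subset U$ with disjoint closures and radii below $r_0$, such that $\sum_i\gamma(B_i)\ge\beta$, together with maps $z_i\in\Wrm^{1,1}(B_i;\R^d)$ satisfying
\[
 \int_{B_i}h(\nabla z_i)\dd x+L\int_{\partial B_i}|z_i-u|\le(1-\eps)\gamma(B_i).
\]
The Poincar\'e inequality for $(z_i-u)\mathbf 1_{B_i}$ gives $\|z_i-u\|_{\Lrm^1(B_i)}\le Cr_0(\gamma+\mu)(B_i)$. Replace $w_j$ by $z_i$ in each $B_i$ and use \eqref{eq:smooth}. For large $j$ we obtain a map in $\Wrm^{1,1}$ with energy at most $I-\eps\beta/2$ and at $\Lrm^1$-distance $O(r_0)$ from $u$. As $r_0\to0$, this contradicts the definition of $I$.

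\step{Step 3.}
Since $\gamma\ge\mu$, Step~2 shows that \eqref{eq:min} holds for $h$ at $\mu^s$-a.e.\ $x\in U$. Lemma~\ref{lem:sing} and \eqref{eq:rough} now give
\[
 \gamma\le h(Du)=f(Du)+M\Lcal^d+(M+1)\mu .
\]
Along a subsequence, $f(\nabla w_j)\Lcal^d\wstar\gamma'$ and $|Ew_j|\wstar\gamma''$ on $\overline U$. Neither limit charges $\partial U$, and $\gamma=\gamma'+M\Lcal^d+(M+1)\gamma''$. In $U$ we have $\gamma''\ge\mu$, and $\gamma'\ge f(Du)$ by Corollary~\ref{cor:lower}. Both inequalities must therefore be equalities. The last assertion follows from Lemma~\ref{lem:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_j\wstar u$ in $\BD(\Omega)$ and extend all maps by zero. The extensions are bounded in $\BD(\R^d)$. By Remark~\ref{rem:N}, $\Fcal(u_j)$ is the total mass of the signed measure
\[
 \gamma_j:=f(\cdot,\nabla u_j)\mathbf 1_\Omega\Lcal^d+f^\infty(\cdot,N_{u_j})|E^su_j|
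\]
on $\overline\Omega$. The negative parts of the $\gamma_j$ are uniformly bounded by (i). We may thus assume that $\Fcal(u_j)$ is finite and converges to a finite limit, and that
\[
 \gamma_j\wstar\gamma,\qquad|\gamma_j|+|Eu_j|\wstar\omega,\qquad
 \mathbf 1_{\{|\nabla u_j|>n\}}\wstar\theta_n\text{ in }\Lrm^\infty\quad(n\in\N).
\]
Then $\lim_j\Fcal(u_j)=\gamma(\overline\Omega)$. The $\theta_n$ decrease in $n$, and $\int\theta_n\dd x\le C/n$ by Lemma~\ref{lem:max}. So $\theta_n\to0$ a.e.

Fix $x\in\overline\Omega$ and $\eps>0$, and let $f_x:=f(x,\cdot)\in\Qbf$. Take $\delta$ and $C\ge M$ as in (iii), with $\delta$ such that no $|Eu_j|$ charges the boundary of $U:=B(x,\delta)$. By (iii) and its consequence for the recession functions,
\begin{equation}\label{eq:freeze}
 f_x(Du_j)\le\gamma_j+\eps(|\gamma_j|+|Eu_j|)+C\Lcal^d\qquad\text{in }U .
\end{equation}
In particular $f_x(\nabla u_j)\in\Lrm^1(U)$. By Proposition~\ref{prop:recovery}, the right-hand side dominates $(f_x,u_j)$. Hence $\gamma+\eps\omega+C\Lcal^d$ dominates $(f_x,u)$ in $U$.

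For $\mu^s$-a.e.\ $x$, the point $x$ is singular, $N_u(x)$ is admissible, and $\gamma,\omega$ have densities with respect to $\mu=|Eu|$. None of this depends on the frozen integrand. Lemma~\ref{lem:sing} gives, after letting $\eps\to0$,
\[
 \frac{\mathrm d\gamma}{\mathrm d\mu}(x)\ge f^\infty(x,N_u(x))\qquad\text{for $\mu^s$-a.e.\ }x .
\]
In the same way, Lemma~\ref{lem:reg}(ii) shows that the part of $\gamma$ singular to $\Lcal^d+\mu$ is nonnegative.

Finally let $x\in\Omega$ and $U\subset\Omega$, and put $\zeta_{x,n}(y):=\sup_{|A|\le n}|f(y,A)-f(x,A)|$. In \eqref{eq:freeze} we may replace the density $C$ by $\zeta_{x,n}+C\mathbf 1_{\{|\nabla u_j|>n\}}$. Hence $\gamma+\eps\omega+(\zeta_{x,n}+C\theta_n)\Lcal^d$ dominates $(f_x,u)$ in $U$. The functions $f(y,\cdot)$ are equi-Lipschitz, so for a.e.\ $x$ and all $n$ the mean of $\zeta_{x,n}$ over $B(x,r)$ tends to zero. Lemma~\ref{lem:reg}(i) yields, for a.e.\ $x$,
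\[
 \frac{\mathrm d\gamma}{\mathrm d\Lcal^d}(x)+\eps\frac{\mathrm d\omega}{\mathrm d\Lcal^d}(x)+C\theta_n(x)\ge f(x,\nabla u(x)).
\]
Let $n\to\infty$ and then $\eps\to0$. Together, the three estimates give $\gamma(\overline\Omega)\ge\Fcal(u)$.
\end{proof}

\begin{remark}
The fields $N_{u_j}$ and $N_u$ were chosen independently in this proof. Applying it to a constant sequence shows that $\Fcal(u)$ does not depend on the choice made in Definition~\ref{def:N}. If $f\ge0$, then $\liminf_j\gamma_j(\Omega)\ge\gamma(\Omega)$, and the theorem also holds without the boundary term.
\end{remark}

\begin{corollary}[Existence of minimizers]
If, in addition to the hypotheses of Theorem~\ref{thm:main}, $f(x,A)\ge M^{-1}|A^\sym|-M$, then $\Fcal$ attains its minimum on $\BD(\Omega)$.
\end{corollary}

\begin{proof}
We have $\Fcal(0)<\infty$, and $\Fcal$ controls the symmetrized derivative of the extension by zero. Minimizing sequences are thus bounded in $\BD(\Omega)$, and Theorem~\ref{thm:main} applies to a subsequence.
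\end{proof}

\begin{corollary}[Relaxation]\label{cor:relax}
Let $f\colon\Rdd\to\R$ be continuous with
\[
 M^{-1}|A^\sym|-M\le f(A)\le M(1+|A|),
\]
and let $Qf$ be its quasiconvex envelope. Consider the functional equal to $\int_\Omega f(\nabla u)\dd x$ on $\Wrm^{1,1}(\Omega;\R^d)$ and to $+\infty$ elsewhere. Its lower semicontinuous envelope in $\Lrm^1(\Omega;\R^d)$ is
\[
 \int_\Omega Qf(\nabla u)\dd x+\int_\Omega(Qf)^\infty(N_u)\dd|E^su|
\]
for $u\in\BD(\Omega)$, and $+\infty$ otherwise.
\end{corollary}

\begin{proof}
The envelope $Qf$ obeys the same bounds as $f$. By Dacorogna's relaxation theorem \cite[Theorem~9.1]{Dac}, every $w\in\Wrm^{1,1}$ is an $\Lrm^1$-limit of maps $w_k\in\Wrm^{1,1}$ with $\int f(\nabla w_k)\to\int Qf(\nabla w)$. So we may assume $f=Qf$ and, adding a constant, $f\ge0$. Sequences with bounded energy have their limits in $\BD(\Omega)$, and Lemma~\ref{lem:dom} and Corollary~\ref{cor:lower} give the lower bound. For the upper bound we may assume $f(\nabla u)\in\Lrm^1(\Omega)$. Extend $u$ outside $\Omega$ by a $\Wrm^{1,1}$-map with bounded support and the same trace, and apply Proposition~\ref{prop:recovery} with $U=\Omega$.
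\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The orientation of $N_u$ matters only because $f$ may grow in the skew-symmetric directions. If $|f(A)|\le M(1+|A^\sym|)$, then \eqref{eq:slope} gives $f(tN_1)\le M+tf^\infty(N_2)$, and by symmetry $f^\infty(a\otimes b)=f^\infty(b\otimes a)$. The singular term is then a function of $E^su$ alone. This applies to the quasiconvex example at the end of \cite{CFV}.

The lower bound in (i) cannot be replaced by $-M(1+|A|)$. For $u\in\BD\setminus\BV$ we have $\nabla u\notin\Lrm^1$, so for a suitable linear integrand $f(A)=A_{ij}-A_{ji}$ the integral of $f(\nabla u)$ is undefined or equal to $-\infty$. The exponent in the upper bound is optimal too, as the following variant of the staircase laminates of \cite{Far,CFM} shows.

\begin{example}\label{ex:sharp}
Let $q>1$ and $\theta\in(0,1)$. Write $\langle s,t\rangle:=s\,\mathrm e_1\otimes\mathrm e_2+t\,\mathrm e_2\otimes\mathrm e_1$, and put
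\[
 A_0:=\langle1,1\rangle,\qquad\Sigma:=\{\langle s,-\theta s\rangle,\langle-\theta s,s\rangle:s\ge0\}.
\]
Let $f$ be the quasiconvex envelope of $\dist(\cdot,\Sigma)^q$, so that $0\le f(A)\le|A|^q$. Every matrix satisfies $|A^\sym|\le(1-\theta)|A|+2\dist(A,\Sigma)$. For $\theta$ close to $1$, Korn's inequality in $\Lrm^q$ and Jensen's inequality therefore give
\[
 4\|\dist(A_0+\nabla\varphi,\Sigma)\|_{\Lrm^q}\ge\|A_0+(\nabla\varphi)^\sym\|_{\Lrm^q}\ge|A_0|
\]
for all test functions $\varphi$ on the unit cube. Hence $f(A_0)>0$.

Split $A_0$ along a rank-one line into $\langle1,-\theta\rangle$ and $\langle1,2\rangle$, and the latter into $\langle-2\theta,2\rangle$ and $2A_0$. The weight of $2A_0$ is $(1+2\theta)/(4+2\theta)$, which is less than some $p<1/2$. On any bounded open set, the usual lamination construction gives a piecewise affine map with boundary values $A_0x$ and with gradient bounded by a fixed constant. This gradient equals $2A_0$ on an open set of volume fraction at most $p$, and elsewhere lies in $\Sigma$, except on an arbitrarily small fraction. Repeat the construction indefinitely where the gradient is $2^kA_0$, with rapidly decreasing exceptional fractions. Since $\sum_k(2p)^k<\infty$, we obtain $\varphi\in\Wrm_0^{1,1}$ on the unit cube with $\int f(A_0+\nabla\varphi)\dd x<f(A_0)$.

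Now take $u\in\mathrm C_c^\infty(\Omega;\R^d)$ with $\nabla u=A_0$ on a cube, and add finer and finer periodic rescalings of $\varphi$ in this cube. The resulting maps converge weakly to $u$ in $\Wrm_0^{1,1}$, and their energy is a constant smaller than that of $u$. So lower semicontinuity fails, however the singular terms are defined.
\end{example}

We have not determined the weakest possible dependence on $x$ in Theorem~\ref{thm:main}, and the relaxation formula is proved here for autonomous integrands only.

\end{document}
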